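\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathcal R}

\title{POD-ROMs for incompressible flows beyond the snapshot interval:\\ finitely many Stokes solves suffice for all time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the prediction of incompressible flows by reduced order models based on proper orthogonal decomposition (POD-ROMs). A Galerkin ROM is built from snapshots of the temporal derivative on a short initial interval. Whenever its residual reaches a tolerance $\eps$, the solution of one steady Stokes problem is added to the snapshots. We prove that the number of additions is at most
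\[
12\sum_{j\ge0}\log_+(16d_j/\eps)+C\log^d(1/\eps),
\]
even on an infinite time interval. Here $d$ is the space dimension, $C$ does not depend on the mesh, and the $d_j$ are the Kolmogorov widths of a set of states that the flow can reach. Up to logarithmic terms, the ROM thus finds a space as small as the best one for this set, although the future flow is never computed at full order. On a bounded interval, and for all time on an exponentially stable periodic orbit, $O(\log^d(1/\eps))$ snapshots give an error $O(\eps)$, measured in the second case as the distance to the orbit. Bounds that are uniform in time follow also for chaotic flows: for the backward error in two dimensions, and for the error itself if coarse data are assimilated.
\end{abstract}

\noindent\textbf{Key words.} incompressible Navier--Stokes equations; proper orthogonal decomposition (POD); reduced order models (ROMs); predictive regime; Kolmogorov widths; uniform in time estimates

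\medskip
\noindent\textbf{AMS subject classifications.} 65M15, 65M60, 41A46, 76D05

\section{Introduction}

Reduced order models (ROMs) based on proper orthogonal decomposition (POD) replace a full order method (FOM) by a Galerkin method in a small space extracted from FOM solutions, the snapshots. They pay off when they predict something that the FOM has not already computed. We analyze prediction in time for the incompressible Navier--Stokes equations
\begin{equation}\label{NS}
u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0,
\end{equation}
in a bounded Lipschitz domain $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, with $u=0$ on $\partial\Omega$.

The error analysis of POD-ROMs goes back to Kunisch and Volkwein \cite{KV1,KV2}. Pointwise in time estimates were obtained with difference quotients in \cite{Koc,LS} and without them in \cite{GN}. Estimates whose constants do not blow up as $\nu\to0$ were proved in \cite{NR}. Garc\'ia-Archilla, John, and Novo \cite{GJN} obtained both properties by taking as snapshots one velocity and the temporal derivatives of the FOM solution. All these results concern the interval from which the snapshots were taken, where the FOM solution is already known. So does the analysis of ROMs with data assimilation in \cite{GNR}. Computations go further: in \cite{GJN}, a ROM built from one period of vortex shedding is accurate over twelve periods. However, a fixed POD space cannot be trusted in general. The flow may leave it, and even if it does not, the Galerkin model may have instabilities that the flow does not have \cite{Rempfer,SK}.

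A common remedy is to monitor the ROM and to update its basis when necessary, either with residuals \cite{Ryck,BBI} or with short runs of the FOM \cite{BBI,RV,RTV,Dai}; see \cite{HPU} for a recent survey that covers adaptive methods. The value of such a method depends on how often it returns to the FOM and on how large its basis becomes. We are not aware of mesh-independent bounds for these quantities for the Navier--Stokes equations. The closest theory is that of greedy methods, which attain the rate of the Kolmogorov widths \cite{Binev,DPW,Haas}. There, the snapshots are solutions of the full problem, and for evolution equations they are complete FOM trajectories on a bounded interval. Bases built from stationary solves have been analyzed for linear parabolic equations \cite{WWZ,HH}, and enrichment by residuals for elliptic equations \cite{Buhr}.

In this paper we bound both quantities. We start from the POD space of \cite{GJN} for an arbitrarily short interval and integrate the Galerkin ROM beyond it. When the residual reaches a tolerance $\eps$, we solve one steady Stokes problem and add its solution to the snapshots. Our main result, Theorem~\ref{th:main}, states that the number $N$ of these enrichments satisfies
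\begin{equation}\label{intro}
N\le 12\sum_{j\ge0}\log_+\frac{16\,d_j(K)}{\eps}+C\log^d\frac1\eps,
\end{equation}
where $d_j(K)$ are the Kolmogorov widths of a set $K$ of states of the flow. The time interval may be infinite. The final ROM solves the FOM at all later times, up to a perturbation of size $\eps$ of the force. The first term in \eqref{intro} has absolute constants, and it exceeds the dimension of the best space for $K$ at accuracy $\eps/16$ by at most a logarithmic factor. No spatial regularity beyond $H^1$ and no smallness of the Reynolds number is required. The same bound holds for the number of returns to the FOM in a method that alternates between FOM and ROM (Theorem~\ref{th:fly}).

The difficulty is that the new snapshots are computed from the ROM and not from the flow. They carry errors that are larger than the tolerance, so the algorithm might go on learning its own errors. We show that this does not happen. Galerkin approximations are analytic in time, uniformly in the Galerkin space. As a consequence, the errors of all new snapshots lie, up to a small fraction of $\eps$, in one space of dimension $O(\log^d(1/\eps))$. A determinant then counts the enrichments.

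Several ingredients are borrowed. The new snapshot is the postprocessed Galerkin approximation of Garc\'ia-Archilla, Novo, and Titi \cite{GNT98}, known also as the elliptic reconstruction \cite{MN}. Analyticity in time goes back to Foias and Temam \cite{FT}, and our proof of it is the semigroup argument of \cite{Henry}. The counting argument combines the determinant bound of \cite{DPW} with a potential that is standard in online learning \cite{APS}.

Section~\ref{sec:pre} contains the notation and some estimates that are uniform in the Galerkin space. Section~\ref{sec:pod} treats the POD of the initial snapshots and of those that are added later. The main results are proved in Section~\ref{sec:rom} and applied to four classes of flows in Section~\ref{sec:app}. Section~\ref{sec:con} discusses what remains open, and an appendix collects two technical proofs.

\section{Preliminaries and notations}\label{sec:pre}

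We write $(\cdot,\cdot)$ and $\|\cdot\|_0$ for the inner product and the norm of $L^2(\Omega)^d$, and $\log_+x=\max\{0,\log x\}$. For $\mu\ge0$, let
\begin{gather*}
a(u,v)=\nu(\nabla u,\nabla v)+\mu(\nabla\cdot u,\nabla\cdot v),\qquad \|v\|_a=a(v,v)^{1/2},\\
b(u,v,w)=((u\cdot\nabla)v,w)+\tfrac12((\nabla\cdot u)v,w).
\end{gather*}
On $H_0^1(\Omega)^d$ we have $b(u,v,w)=-b(u,w,v)$. Distances in $\|\cdot\|_0$ and $\|\cdot\|_a$ are denoted by $\dist_0$ and $\dist_a$.

Let $V_h$ be any finite-dimensional subspace of $H_0^1(\Omega)^d$. The example we have in mind is the space of discretely divergence-free Taylor--Hood velocities. The FOM solution $u_h(t)\in V_h$ satisfies
\begin{equation}\label{fom}
(u_{h,t},\varphi)+a(u_h,\varphi)+b(u_h,u_h,\varphi)+\beta(I_Hu_h,\varphi)=(f,\varphi)\qquad\forall\,\varphi\in V_h,
\end{equation}
where $\beta\ge0$ and $I_H$ is an orthogonal projection in $L^2(\Omega)^d$. For $\beta=0$, this is the grad-div stabilized discretization of \eqref{NS} used in \cite{GJN}. The case $\beta>0$ is needed only in Section~\ref{sec:da}.

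\begin{assumption}\label{ass}
Let $0<T_0<T\le\infty$. The force $f$ extends to a bounded holomorphic $L^2$-valued function on the set of complex numbers at distance less than $\sigma_0$ from $[-T_0,T)$. The FOM solution satisfies $\|u_h(t)\|_a\le M$ for $-T_0\le t<T$.
\end{assumption}

Steady forces are included. The interval $[-T_0,0]$ serves as a spin-up, the snapshots are taken from $[0,T_0]$, and the flow on $(T_0,T)$ is to be predicted. For $d=2$, $\beta=0$, and steady $f$, the bound on $u_h$ holds automatically after any positive time (Lemma~\ref{le:2d}). Throughout,
\[
\tau=T_0/8,\qquad s=7/8,\qquad \ell=\log(1/\eps),\qquad 0<\eps\le\eps_0 .
\]
The positive constants $c$, $C$, and $\eps_0$ may depend on $\Omega$, $\nu$, $\mu$, $\beta$, $T_0$, $\sigma_0$, the bound of $f$, and the constants named in the hypotheses of each statement. They never depend on $V_h$, on a subspace of $V_h$, or on $\eps$. They depend on $T$ only in Section~\ref{sec:finite}.

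For a subspace $U\subset V_h$, let $\Pi_U$ and $P_U$ be the orthogonal projections onto $U$ with respect to $(\cdot,\cdot)$ and $a$. Define $A_U:U\to U$ by $(A_Uv,\varphi)=a(v,\varphi)$ for $\varphi\in U$, and put $|v|_{q,U}=\|A_U^{q/2}v\|_0$. The index $U$ is omitted if $U=V_h$. Thus $|\cdot|_{1,U}=\|\cdot\|_a$, and $|\cdot|_{-1}$ is the norm dual to $\|\cdot\|_a$ on $V_h$. By Poincar\'e's inequality, the eigenvalues of all operators $A_U$ are bounded below by one constant $\kappa_*>0$. The min-max principle and Weyl's law for the Dirichlet Laplacian show that the eigenvalues $\kappa_1\le\kappa_2\le\cdots$ of $A$ satisfy
\begin{equation}\label{weyl}
\kappa_j\ge c\,j^{2/d}.
\end{equation}
Expanding in eigenfunctions gives, for $-1\le q\le p\le1$ and $|\arg\zeta|\le\pi/4$,
\begin{equation}\label{semi}
|v|_{q,U}\le C|v|_{p,U},\qquad |e^{-\zeta A_U}v|_{p,U}\le C|\zeta|^{-(p-q)/2}|v|_{q,U}.
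\end{equation}

Define $G(t,v)\in V_h$ by $(G(t,v),\varphi)=(f(t)-\beta I_Hv,\varphi)-b(v,v,\varphi)$ for $\varphi\in V_h$. We usually omit the argument $t$. A \emph{Galerkin solution on $U$} is a function with values in $U$ such that
\begin{equation}\label{gal}
v_t+A_Uv=\Pi_UG(v).
\end{equation}
By the skew-symmetry of $b$, it exists up to the time $T$. A \emph{FOM solution} is a Galerkin solution on $V_h$. The residual of a continuous, piecewise $C^1$ function $v$ with values in $V_h$ is
\[
\R(v)=G(v)-v_t-Av .
\]
We call $v$ an \emph{$\eps$-solution} on an interval if $|\R(v)|_{-1}\le\eps$ there. This means that $v$ solves \eqref{fom} with a force that is perturbed by at most $\eps$.

A POD space has no elliptic regularity that we could use. The following lemma, proved in the appendix, takes its place.

\begin{lemma}\label{le:tri}
For $u,v,w\in H_0^1(\Omega)^d$,
\begin{equation}\label{tri1}
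|b(u,v,w)|\le C\|u\|_0^{1/2}\|u\|_a^{1/2}\|v\|_a\|w\|_a,
\end{equation}
and $u,v,w$ may be permuted on the right-hand side. If $U_1,U_2,U_3$ are subspaces of $V_h$ containing $u,v,w$, respectively, then
\begin{equation}\label{tri2}
|b(u,v,w)|\le C|u|_{s,U_1}|v|_{s,U_2}|w|_{s,U_3}.
\end{equation}
\end{lemma}

Taking $U_1=U_2=V_h$ and $U_3=U$, we obtain for all $v,w\in V_h$ and all $U$
\begin{equation}\label{Gb}
\begin{aligned}
|\Pi_UG(v)|_{-s,U}&\le C(1+|v|_s^2),\\
|\Pi_U(G(v)-G(w))|_{-s,U}&\le C(1+|v|_s+|w|_s)\,|v-w|_s .
\end{aligned}
\end{equation}
These bounds remain true for complex times and complex-valued functions, with $b$ extended trilinearly.

We will use the following form of Gronwall's lemma. If $\phi\ge0$ is continuous on an interval $[t_1,t_2]$ of length at most $T_0$, and $\delta$ is sufficiently small, then
\begin{equation}\label{gron}
\phi(t)\le\delta+C\int_{t_1}^t(t-\xi)^{-15/16}(1+\phi)\phi\,d\xi\ \text{ for all }t\quad\Longrightarrow\quad\phi\le C'\delta .
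\end{equation}
Indeed, as long as $\phi\le1$ the inequality is linear, and \cite[Lemma~7.1.1]{Henry} gives $\phi\le C'\delta$. If $C'\delta<1$, the value $1$ is never reached.

\begin{lemma}\label{le:ana}
Let $v$ be a Galerkin solution on $U$ with $\|v(t_0)\|_a\le M'$, where $-T_0\le t_0<T$. There is $\sigma\in(0,\tau]$, independent of $U$ and $t_0$, such that $v$ extends holomorphically to the disc $|\zeta-t_0-\sigma|<\sigma/2$, with $\|v\|_a+\|v_t\|_a\le C$ there. In particular, if $\|v\|_a\le M'$ on $[t_1-\tau,t_2]$, then $v$ extends with this bound to the $\sigma/2$-neighborhood of $[t_1,t_2]$.
\end{lemma}

\begin{proof}
Let $2\sigma\le\sigma_0$ and $\Sigma=\{0<|\zeta|<2\sigma,\ |\arg\zeta|<\pi/4\}$. Consider the holomorphic functions $g$ on $\Sigma$ with values in the complexification of $U$ and $\|g\|_a\le M'+1$, and the map
\[
g\mapsto e^{-\zeta A_U}v(t_0)+\int_0^\zeta e^{-(\zeta-\xi)A_U}\Pi_UG(t_0+\xi,g(\xi))\,d\xi .
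\]
The first term is bounded by $M'$. By \eqref{semi} with $p=1$, $q=-s$, and by \eqref{Gb}, the integral is bounded by $C\sigma^{1/16}$, and so is its Lipschitz constant with respect to $\sup_\Sigma\|g\|_a$. For small $\sigma$ the map is therefore a contraction of this set into itself. Its fixed point agrees with $v(t_0+\cdot)$ on the real axis. Since $\Sigma$ contains the disc $|\zeta-\sigma|<0.7\sigma$, Cauchy's estimate bounds the derivative on the smaller disc. For the last statement take $t_0=t-\sigma$ with $t\in[t_1,t_2]$. The extensions agree where the discs overlap, since they agree on a real interval.
\end{proof}

\begin{lemma}\label{le:markov}
Let $J$ be a closed interval with length between $\tau$ and $4\tau$. Let $F$ be holomorphic in the $\sigma/2$-neighborhood of $J$, with values in a Hilbert space and $\|F\|\le M'$. If $\|F\|\le\delta\le e^{-1}$ on $J$, then $\|F'\|\le C\delta\log^2(1/\delta)$ on $J$.
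\end{lemma}

\begin{proof}
Rescale $J$ to $[-1,1]$, and let $E_x$ be the image of the circle $|\xi|=e^x$ under $\xi\mapsto(\xi+\xi^{-1})/2$. For some $x_0\ge c$, the ellipse $E_{x_0}$ and its interior lie in the domain of $F$. Put $\theta=1/\log(1/\delta)$. The three circles theorem gives $\|F\|\le\delta^{1-\theta}(M')^\theta\le C\delta$ on $E_{\theta x_0}$, hence also inside it. The distance from this ellipse to $[-1,1]$ is $\cosh(\theta x_0)-1\ge(\theta x_0)^2/2$. Cauchy's estimate completes the proof.
\end{proof}

\begin{lemma}\label{le:stab}
On some interval, let $v$ be an $\eps$-solution and let $w$ be a FOM solution with $\|w\|_a\le M$. Then $e=v-w$ satisfies
\begin{equation}\label{energy}
\frac d{dt}\|e\|_0^2+\|e\|_a^2+2\beta\|I_He\|_0^2\le c_M\|e\|_0^2+2\eps^2,
\end{equation}
where $c_M$ depends only on $M$, $\nu$, and $\Omega$. If the interval is $[t-4\tau,t]$ and $\|e(t-4\tau)\|_0\le L\eps$, then
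\begin{equation}\label{strong}
|e|_s\le C\eps\qquad\text{on }[t-3\tau,t].
\end{equation}
\end{lemma}

\begin{proof}
We have $e_t+Ae=G(v)-G(w)-\R(v)$. Testing with $e$ and using skew-symmetry leads to
\begin{equation}\label{energy0}
\frac12\frac d{dt}\|e\|_0^2+\frac34\|e\|_a^2+\beta\|I_He\|_0^2\le|b(e,w,e)|+\eps^2 .
\end{equation}
By \eqref{tri1}, $|b(e,w,e)|\le CM\|e\|_0^{1/2}\|e\|_a^{3/2}\le\frac14\|e\|_a^2+\frac12c_M\|e\|_0^2$, which proves \eqref{energy}.

In the second situation, \eqref{energy} gives $\int_{t-4\tau}^t\|e\|_a^2\le C\eps^2$. Hence $\|e(t_1)\|_a\le C\eps$ for some $t_1\in[t-4\tau,t-3\tau]$. For $t'\in[t_1,t]$, Duhamel's formula, \eqref{semi}, and \eqref{Gb} yield
\[
|e(t')|_s\le C\eps+C\int_{t_1}^{t'}(t'-\xi)^{-15/16}\eps\,d\xi+C\int_{t_1}^{t'}(t'-\xi)^{-7/8}(1+|e|_s)|e|_s\,d\xi .
\]
Now \eqref{strong} follows from \eqref{gron}.
\end{proof}

\section{Proper orthogonal decomposition}\label{sec:pod}

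\subsection{The initial snapshots}\label{sec:train}

Following \cite{GJN}, the initial snapshots are one velocity and the temporal derivatives. We use the continuous-in-time POD with the inner product $a$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the correlation operator
\[
\varphi\mapsto a(u_h(0),\varphi)\,u_h(0)+T_0\int_0^{T_0}a(u_{h,t},\varphi)\,u_{h,t}\,dt .
\]
The \emph{training space} $U^0$ is spanned by the first $r_0$ eigenfunctions, where $r_0$ is the smallest integer such that
\begin{equation}\label{tail}
\|(I-P_{U^0})u_h(0)\|_a^2+T_0\int_0^{T_0}\|(I-P_{U^0})u_{h,t}\|_a^2\,dt=\sum_{k>r_0}\lambda_k\le\eps^4 .
\end{equation}
The equality is the usual POD identity, and no other space of dimension $r_0$ gives a smaller left-hand side \cite{KV2}. Apart from the bound on $r_0$ below, we use only that the left-hand side is at most $\eps^4$. Any space with this property, for instance one computed from finitely many snapshots, may replace $U^0$.

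\begin{lemma}\label{le:train}
We have $r_0\le C\ell$. Let $U\supset U^0$, let $u_r$ be the Galerkin solution on $U$ with $u_r(0)=P_Uu_h(0)$, and put $e=u_r-u_h$. Then, on $[T_0/2,T_0]$,
\begin{equation}\label{train}
\max\{\|e\|_0,\|e\|_a\}\le\eps,\qquad|\R(u_h+\chi e)|_{-1}<\eps,
\end{equation}
both for $\chi\equiv1$ and for the affine function $\chi$ that increases from $0$ to $1$ on this interval.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:ana}, $u_{h,t}$ is holomorphic and bounded in a neighborhood of $[0,T_0]$. Its Chebyshev expansion of degree $n$ therefore has an error at most $Ce^{-cn}$ in $\|\cdot\|_a$. The coefficients and $u_h(0)$ span a space of dimension at most $n+2$. By the optimality of the POD, $\sum_{k>n+2}\lambda_k\le Ce^{-2cn}$, so that $r_0\le C\ell$.

From \eqref{tail} we get $\|(I-P_U)u_h\|_a\le2\eps^2$ on $[0,T_0]$. The function $\theta=u_r-P_Uu_h$ vanishes at $t=0$ and solves
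\[
\theta_t+A_U\theta=\Pi_U\bigl(G(u_r)-G(u_h)\bigr)+g,\qquad g=\Pi_U(I-P_U)u_{h,t}.
\]
Applying the Cauchy--Schwarz inequality to each eigencomponent, and then \eqref{tail}, we find
\[
\Bigl\|\int_0^te^{-(t-\xi)A_U}g\,d\xi\Bigr\|_a^2\le\frac12\int_0^t\|g\|_0^2\,d\xi\le C\eps^4 .
\]
Together with \eqref{semi} and \eqref{Gb}, this gives
\[
\|e(t)\|_a\le C\eps^2+C\int_0^t(t-\xi)^{-15/16}(1+\|e\|_a)\|e\|_a\,d\xi .
\]
By \eqref{gron}, $\|e\|_a\le C\eps^2$ on $[0,T_0]$. Lemma~\ref{le:ana} now applies to both $u_r$ and $u_h$, and Lemma~\ref{le:markov} yields $\|e_t\|_a\le C\eps^2\ell^2$ on $[T_0/2,T_0]$. Finally,
\[
\R(u_h+\chi e)=G(u_h+\chi e)-G(u_h)-(\chi e)_t-\chi Ae
\]
is bounded by $C\eps^2\ell^2$ in $|\cdot|_{-1}$. For small $\eps_0$ we obtain \eqref{train}.
\end{proof}

\subsection{Snapshots that arrive one at a time}

The Kolmogorov widths of a bounded set $K\subset V_h$ are
\[
d_j(K)=\min_{\dim W\le j}\ \sup_{v\in K}\dist_a(v,W),\qquad j\ge0,
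\]
where $W$ runs through the subspaces of $V_h$. We define
\[
n_\delta(K)=\min\{j: d_j(K)\le\delta\},\qquad\Gamma_\eps(K)=\sum_{j\ge0}\log_+\frac{16\,d_j(K)}\eps .
\]
No space of dimension less than $n_\delta(K)$ approximates $K$ with accuracy $\delta$. If $\|\cdot\|_a\le M$ on $K$, then
\begin{equation}\label{Gam}
\Gamma_\eps(K)\le n_{\eps/16}(K)\,\log_+(16M/\eps).
\end{equation}

Given snapshots $y_1,y_2,\ldots\in V_h$, let $\mathcal C_i\varphi=\sum_{k\le i}a(y_k,\varphi)y_k$. We denote by $Y_i$ the POD space spanned by the eigenfunctions of $\mathcal C_i$ with eigenvalue greater than $\eps^2/4$. In particular, $Y_0=\{0\}$.

\begin{lemma}\label{le:count}
Assume that $\dist_a(y_i,Y_{i-1})\ge\eps$ for $1\le i\le N$, and put $\delta_j=d_j(\{y_1,\ldots,y_N\})$. Then
\begin{equation}\label{count}
N\le6\sum_{j\ge0}\log_+\frac{8\delta_j}\eps,\qquad\dim Y_i\le j+\frac{4N\delta_j^2}{\eps^2}\quad(i\le N,\ j\ge0).
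\end{equation}
\end{lemma}

\begin{proof}
Let $D_i=I+4\eps^{-2}\mathcal C_i$. On the $a$-orthogonal complement of $Y_{i-1}$, the eigenvalues of $D_{i-1}$ are at most $2$. The formula for the determinant of a rank one update gives
\[
\frac{\det D_i}{\det D_{i-1}}=1+\frac4{\eps^2}\,a(D_{i-1}^{-1}y_i,y_i)\ge1+\frac2{\eps^2}\dist_a(y_i,Y_{i-1})^2\ge3 .
\]
Hence $\det D_N\ge3^N$.

Let $\gamma_1\ge\gamma_2\ge\cdots$ be the eigenvalues of $\mathcal C_N$, continued by zeros. They vanish for $k>N$. The optimality of the POD gives
\begin{equation}\label{podopt}
\sum_{k>j}\gamma_k\le N\delta_j^2 .
\end{equation}
Since $\mathcal C_i\le\mathcal C_N$, this proves the second bound in \eqref{count}. With $j=\lfloor k/2\rfloor$ it also shows that $\gamma_k\le(2N/k)\delta_{\lfloor k/2\rfloor}^2$. Therefore
\[
1+\frac{4\gamma_k}{\eps^2}\le\Bigl(1+\frac N{8k}\Bigr)\max\Bigl\{1,\frac{64\,\delta_{\lfloor k/2\rfloor}^2}{\eps^2}\Bigr\}.
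\]
Moreover,
\[
\sum_{k=1}^N\log\Bigl(1+\frac N{8k}\Bigr)\le N\int_0^1\log\Bigl(1+\frac1{8x}\Bigr)dx=N\Bigl(\frac98\log\frac98+\frac18\log8\Bigr)\le0.4\,N .
\]
We conclude that $N\log3\le\log\det D_N\le0.4\,N+4\sum_{j\ge0}\log_+(8\delta_j/\eps)$. As $\log3-0.4>2/3$, the first bound follows.
\end{proof}

\section{The POD-ROM method}\label{sec:rom}

\subsection{Enrichment by Stokes solves}

Let $u_r$ be a Galerkin solution on $U$. We define $y(t)\in V_h$ by the steady Stokes problem
\begin{equation}\label{stokes}
a(y,\varphi)=(f-u_{r,t}-\beta I_Hu_r,\varphi)-b(u_r,u_r,\varphi)\qquad\forall\,\varphi\in V_h,
\end{equation}
that is, $Ay=G(u_r)-u_{r,t}$. Then $z=y-u_r$ equals $A^{-1}\R(u_r)$. Observe that $\R(u_r)$ is the temporal derivative that the FOM would have at the state $u_r(t)$, minus that of the ROM. By \eqref{gal}, $z$ is $a$-orthogonal to $U$, so that
\begin{equation}\label{eta}
\eta(t):=|\R(u_r)(t)|_{-1}=\|z(t)\|_a=\dist_a(y(t),U).
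\end{equation}

\medskip
\noindent\textbf{Algorithm 1.} Compute the training space $U^0$. For $i=0,1,2,\ldots$:
\begin{enumerate}
\item Put $U=U^0+Y_i$, and integrate \eqref{gal} from $u_r(0)=P_Uu_h(0)$.
\item If $\eta<\eps$ on $[T_0,T)$, the output is $u_r$.
\item Otherwise, interrupt the integration at the first time $t^*\ge T_0$ with $\eta(t^*)=\eps$, and put $y_{i+1}=y(t^*)$.
\end{enumerate}

For $T=\infty$, step 2 means that the current run is never interrupted. The algorithm uses neither $u_h(t)$ for $t>T_0$ nor any constant from the analysis.

The number of enrichments depends on where the flow can go when it is slightly perturbed. The next definition describes this, and Section~\ref{sec:app} gives four examples.

\begin{definition}\label{def:car}
An \emph{$\eps$-trajectory} is an $\eps$-solution $v$ on an interval with left endpoint $T_0/2$ such that $(v-u_h)(T_0/2)$ has norm at most $\eps$ in both $\|\cdot\|_0$ and $\|\cdot\|_a$.

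A set $K\subset V_h$ is an \emph{$\eps$-carrier} with constants $M$ and $L$ if $\|\cdot\|_a\le M$ on $K$ and the following holds. For every $t\in[T_0,T)$ and every $\eps$-trajectory $v$ on $[T_0/2,t]$, there is a FOM solution $w$ on $[t-T_0/2,t]$ with
\[
\|w\|_a\le M,\qquad w(t)\in K,\qquad\|(v-w)(t-T_0/2)\|_0\le L\eps .
\]
\end{definition}

Let $Q_j$ be the orthogonal projection onto the span of the eigenfunctions of $A$ with index greater than $j$. The following lemma is the core of the analysis. It shows that the error in a new snapshot is concentrated in a few directions, which are the same for all $t$ and all $U$.

\begin{lemma}\label{le:key}
Let $u_r$ be a Galerkin solution on any $U\subset V_h$ with $\eta\le\eps$ on $[t-T_0/2,t]$. Let $w$ be a FOM solution on this interval with $\|w\|_a\le M$ and $\|(u_r-w)(t-T_0/2)\|_0\le L\eps$. Then $\|u_r(t)\|_a\le C$, and for all $j\ge0$
\begin{equation}\label{key}
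\|Q_j(y(t)-w(t))\|_a\le\eps\,\omega_j,\qquad\omega_j=C\bigl(\ell^2(j+1)^{-2/d}+(j+1)^{-1/(8d)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Recall that $T_0/2=4\tau$. By \eqref{strong},
\begin{equation}\label{k1}
|u_r-w|_s\le C\eps,\qquad|u_r|_s\le C\qquad\text{on }[t-3\tau,t].
\end{equation}
Hence $|\Pi_UG(u_r)|_{-s,U}\le C$ there, by \eqref{Gb}. We apply Duhamel's formula in $U$, starting at $t-3\tau$. With \eqref{semi}, we get for $t'\in[t-2\tau,t]$
\[
\|u_r(t')\|_a\le C\tau^{-1/2}\|u_r(t-3\tau)\|_0+C\int_{t-3\tau}^{t'}(t'-\xi)^{-15/16}\,d\xi\le C .
\]

By Lemma~\ref{le:ana}, $u_r$ and $u_{r,t}$ are holomorphic and bounded in a neighborhood of $J=[t-\tau,t]$, uniformly in $U$. By \eqref{Gb}, so is $z=A^{-1}(G(u_r)-u_{r,t})-u_r$, in the norm $\|\cdot\|_a$. Since $\|z\|_a\le\eps$ on $J$, Lemma~\ref{le:markov} gives
\begin{equation}\label{k2}
\|z_t\|_a\le C\eps\ell^2\qquad\text{on }J .
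\end{equation}

From $Ay=G(u_r)-u_{r,t}$ and $u_r=y-z$ we obtain $y_t+Ay=G(u_r)+z_t$. Therefore $\rho=y-w$ satisfies
\[
\rho_t+A\rho=z_t+g,\qquad g=G(u_r)-G(w).
\]
By \eqref{k1} and \eqref{Gb}, $|g|_{-s}\le C\eps$ on $J$. Also $\|\rho(t-\tau)\|_0\le C\eps$, because $\rho=(u_r-w)+z$. If $j\ge\dim V_h$, there is nothing to prove. Otherwise put $\kappa=\kappa_{j+1}$. Duhamel's formula on $J$ and \eqref{k2} yield
\[
\|Q_j\rho(t)\|_a\le C\eps\sup_{\lambda\ge\kappa}\lambda^{1/2}e^{-\tau\lambda}
+C\eps\ell^2\int_0^\tau e^{-\xi\kappa}\,d\xi
+C\eps\int_0^\tau\sup_{\lambda\ge\kappa}\lambda^{15/16}e^{-\xi\lambda}\,d\xi .
\]
The first two terms are at most $C\eps\ell^2/\kappa$. The last integrand is at most $C\xi^{-15/16}e^{-\xi\kappa/2}$, so the last term is at most $C\eps\kappa^{-1/16}$. With \eqref{weyl} we reach \eqref{key}.
\end{proof}

\begin{theorem}\label{th:main}
Let Assumption~\ref{ass} hold and let $L\ge1$. There are constants $\eps_0$ and $C$, independent of $V_h$ and $T$, with the following property. If $\eps\le\eps_0$ and $K$ is an $\eps$-carrier with constants $M$ and $L$, then Algorithm~1 is interrupted only a finite number $N$ of times, and
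\begin{equation}\label{main1}
N\le12\,\Gamma_\eps(K)+C\ell^d .
\end{equation}
Every space $U$ that it uses satisfies
\begin{equation}\label{main2}
\dim U\le C\ell+\min\bigl\{N,\ (1+C/\ell)\,n_{\eps/\ell}(K)+C\ell^{8d}\bigr\}.
\end{equation}
Its output is an $\eps$-trajectory on the whole interval $[T_0/2,T)$.
\end{theorem}

\begin{proof}
Consider any run of the algorithm. By Lemma~\ref{le:train}, $\eta<\eps$ on $[T_0/2,T_0]$, and $u_r$ is an $\eps$-trajectory until it is interrupted. This proves the last assertion, once we know that some run is not interrupted.

Suppose that at least $N$ interruptions occur, with snapshots $y_1,\ldots,y_N$. The space that produces $y_i$ contains $Y_{i-1}$. By \eqref{eta}, $\dist_a(y_i,Y_{i-1})\ge\eps$, so Lemma~\ref{le:count} applies. Definition~\ref{def:car} and Lemma~\ref{le:key}, used at the time of the interruption, give
\[
y_i=k_i+\rho_i,\qquad k_i\in K,\qquad\|Q_m\rho_i\|_a\le\eps\,\omega_m\quad(m\ge0).
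\]
Adding the first $m$ eigenfunctions of $A$ to an optimal space of dimension $n$ for $K$, we obtain
\begin{equation}\label{split}
\delta_{n+m}\le d_n(K)+\eps\,\omega_m\qquad(n,m\ge0).
\end{equation}
In particular, $\delta_{2j+1}\le\delta_{2j}\le2\max\{d_j(K),\eps\omega_j\}$, and \eqref{count} gives
\[
N\le12\,\Gamma_\eps(K)+12\sum_{j\ge0}\log_+(16\,\omega_j).
\]
For $x,\alpha>0$, a comparison with an integral shows that
\begin{equation}\label{logsum}
\sum_{j\ge1}\log_+(xj^{-\alpha})\le\alpha\,x^{1/\alpha}.
\end{equation}
Applying this to the two terms of $\omega_j$, we get $\sum_j\log_+(16\,\omega_j)\le C(\ell^2)^{d/2}+C\le C\ell^d$. Hence the number of interruptions is finite and satisfies \eqref{main1}.

It remains to bound $\dim U\le r_0+\dim Y_i$. We know that $r_0\le C\ell$ and $\dim Y_i\le N$. Let $n=n_{\eps/\ell}(K)$, and choose $m\le C\ell^{8d}$ with $\omega_m\le1/\ell$. Then $\delta_{n+m}\le2\eps/\ell$ by \eqref{split}, and \eqref{count} gives $\dim Y_i\le n+m+16N/\ell^2$. We may assume that $\ell\ge16$. Then \eqref{Gam} and \eqref{main1} imply $N\le Cn\ell+C\ell^d$, and \eqref{main2} follows.
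\end{proof}

\begin{remark}\label{re:opt}
By \eqref{Gam}, the first term in \eqref{main1} is within a logarithmic factor of $n_{\eps/16}(K)$. For algebraic decay even this factor disappears. If $d_j(K)\le D(j+1)^{-\alpha}$, then \eqref{logsum} gives
\[
N\le12\alpha(16D/\eps)^{1/\alpha}+C\ell^d,
\]
which is the rate of the widths. Estimate \eqref{main2} shows the effect of the POD truncation in $Y_i$. Up to an additive power of $\ell$, the number of modes is asymptotically no larger than the dimension of the best space for $K$ at accuracy $\eps/\ell$.
\end{remark}

\begin{remark}\label{re:cost}
Assume that $f$ takes its values in a fixed finite-dimensional space. All spaces $U$ lie in $U^0+\operatorname{span}\{y_1,\ldots,y_N\}$. If $\{\varphi_k\}$ is a basis of this space, extended at each interruption, then $z(t)$ is a combination of the $\varphi_k$ and of the Stokes solutions with right-hand sides from the range of $f$, $\varphi_k$, $I_H\varphi_k$, and $b(\varphi_k,\varphi_m,\cdot)$. With their Gram matrix, $\eta(t)$ is evaluated at a cost independent of $\dim V_h$. Including this indicator, the algorithm needs $O((r_0+N)^2)$ Stokes solves after the training, all with the same matrix, and $N+1$ integrations of a ROM.
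\end{remark}

\begin{remark}
The proof does not use that successive interruptions come from the same flow. Consider a family of forces and initial data for which the hypotheses hold uniformly. Each member may use its own training space while all share the snapshots $y_i$. Then \eqref{main1} bounds the total number of interruptions, with $K$ the union of the carriers.
\end{remark}

\subsection{Alternating between the FOM and the ROM}

Algorithm~1 produces one ROM that is valid at all times, but it returns to $t=0$ after each enrichment. The following variant moves forward in time. It is of the type proposed in \cite{BBI,RV,RTV}.

\medskip
\noindent\textbf{Algorithm 2.} Put $t_0=-T_0$ and $w_0=u_h$. For $i=0,1,2,\ldots$, until the time $T$ is reached:
\begin{enumerate}
\item Compute the FOM solution $w_i$ on $[t_i,t_i+2T_0]$. From the second half of this interval, compute a training space $U_i^0$ as in Section~\ref{sec:train}.
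\item Put $U=U_i^0+Y_i$, and integrate \eqref{gal} from $u_r(t_i+T_0)=P_Uw_i(t_i+T_0)$.
\item Interrupt at the first time $t_{i+1}\ge t_i+2T_0$ with $\eta(t_{i+1})=\eps$, if there is one. Put $y_{i+1}=y(t_{i+1})$ and $w_{i+1}(t_{i+1})=u_r(t_{i+1})$.
\end{enumerate}
The output $v$ equals $w_i$ on $[t_i,t_i+3T_0/2]$ and $u_r$ on $[t_i+2T_0,t_{i+1}]$. In between it equals $w_i+\chi(u_r-w_i)$, with $\chi$ affine and increasing from $0$ to $1$.

\begin{theorem}\label{th:fly}
Theorem~\ref{th:main} holds also for Algorithm~2. In particular, the FOM is used during a total time of at most $2T_0(N+1)$, with $N$ as in \eqref{main1}, even if $T=\infty$.
\end{theorem}

\begin{proof}
Let $M_1$ be the bound for $\|u_r(t)\|_a$ in Lemma~\ref{le:key}, with $L+1$ in place of $L$. We show by induction on $i\ge1$ that $v$ is an $\eps$-trajectory up to $t_i$ and that $\|v(t_i)\|_a\le M_1$.

If this holds for some $i$, then the continuation of $v$ by $w_i$ is an $\eps$-trajectory. Definition~\ref{def:car} and \eqref{strong} give $|w_i|_s\le C$ on $[t_i,t_i+2T_0]$. Duhamel's formula from $t_i$, with \eqref{semi} and \eqref{Gb}, then gives $\|w_i\|_a\le M_2$ on this interval, where $M_2\ge M$ does not depend on $i$. For $i=0$, the same bound is part of Assumption~\ref{ass}.

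Thus Lemma~\ref{le:train} applies to $w_i$, with $M_2$ in place of $M$. It shows that $\dim U_i^0\le C\ell$ and that $v$ is an $\eps$-trajectory up to $t_{i+1}$, or up to $T$ if there is no further interruption. It also shows that $\eta\le\eps$ and $\|u_r-v\|_0\le\eps$ on $[t_{i+1}-T_0/2,t_{i+1}]$. We apply Definition~\ref{def:car} to $v$ at $t_{i+1}$, and Lemma~\ref{le:key} to $u_r$ with the constant $L+1$. This gives $\|v(t_{i+1})\|_a\le M_1$ and closes the induction. It also gives the decomposition of $y_{i+1}$ that leads to \eqref{split}. The rest of the proof of Theorem~\ref{th:main} is unchanged.
\end{proof}

\section{Error bounds for four classes of flows}\label{sec:app}

In this section Assumption~\ref{ass} holds, $\eps\le\eps_0$, and $v$ is the output of either algorithm. Each proof establishes an estimate for all $\eps$-trajectories. This estimate provides a carrier, and then Theorems~\ref{th:main} and \ref{th:fly} show that it applies to $v$. For $\beta=0$ and steady $f$, we denote by $S(t)$ the solution operator of the FOM.

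\subsection{Bounded time intervals}\label{sec:finite}

\begin{corollary}\label{co:finite}
Let $T<\infty$. Then $N\le C\ell^d$, $\dim U\le C\ell^d$, and $\|v(t)-u_h(t)\|_0\le C\eps$ for $T_0/2\le t<T$. If $\mu>0$, then
\begin{multline}\label{robust}
\|v(t)-u_h(t)\|_0^2+\int_{T_0/2}^t\|v-u_h\|_a^2\,d\xi\\
\le(1+2T)\,\eps^2\exp\int_{T_0/2}^t\Bigl(2\|\nabla u_h\|_\infty+\frac{\|u_h\|_\infty^2}{2\mu}\Bigr)d\xi .
\end{multline}
\end{corollary}

\begin{proof}
By \eqref{energy} and Gronwall's lemma, every $\eps$-trajectory stays within $C\eps$ of $u_h$ in $\|\cdot\|_0$. Hence $K=\{u_h(t):T_0\le t<T\}$ is a carrier, with $w=u_h$. By Lemma~\ref{le:ana} and polynomial approximation in time, $d_j(K)\le Ce^{-cj}$. Thus $\Gamma_\eps(K)\le C\ell^2\le C\ell^d$. For \eqref{robust}, put $e=v-u_h$, insert
\[
|b(e,u_h,e)|\le\Bigl(\|\nabla u_h\|_\infty+\frac{\|u_h\|_\infty^2}{4\mu}\Bigr)\|e\|_0^2+\frac\mu4\|\nabla\cdot e\|_0^2
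\]
in \eqref{energy0}, and apply Gronwall's lemma.
\end{proof}

For smooth solutions of \eqref{NS} and Taylor--Hood elements, of degree at least three if $d=3$, the norms of $u_h$ in \eqref{robust} are bounded independently of $h$ and $\nu^{-1}$ \cite[Section~3.1]{GJN}. So \eqref{robust} is a robust pointwise in time estimate outside the snapshot interval. Adding the FOM error bound of \cite{FGJN} gives an estimate for $v-u$.

\subsection{Exponentially attracting sets}

\begin{corollary}\label{co:attr}
Let $T=\infty$, $\beta=0$, and let $f$ be steady. Let $K\subset V_h$ be a closed set that contains $u_h(t)$ for $t\ge0$, with $\|\cdot\|_a\le M$ on $K$ and $S(t)K\subset K$. Assume that there are $C_K,\alpha,R_0>0$ such that
\[
\dist_a(S(t)x,K)\le C_Ke^{-\alpha t}\dist_a(x,K)\qquad\text{if }t\ge0,\ \dist_a(x,K)\le R_0 .
\]
Then \eqref{main1} and \eqref{main2} hold for this $K$, and
\begin{equation}\label{orbit}
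\sup_{t\ge T_0/2}\dist_0(v(t),K)\le C\eps .
\end{equation}
If $K$ is a periodic orbit, then $N\le C\ell^d$ and $\dim U\le C\ell^d$, where $C$ depends also on the period.
\end{corollary}

\begin{proof}
Choose $t_1\ge1$ with $C_Ke^{-\alpha t_1}\le1/2$. Let $v$ be an $\eps$-trajectory, let $\dist_a(v(t'),K)\le R_0$, and put $w(t)=S(t-t')v(t')$. Then $\|w\|_a\le M+C_KR_0$. By \eqref{energy}, there is a constant $C_1\ge1$ such that $\|v-w\|_0\le C_1\eps$ and $\int\|v-w\|_a^2\le C_1^2\eps^2$ on the part of $[t',t'+t_1+1]$ where $v$ is defined.

Now assume that $\dist_a(v(t'),K)\le2C_1\eps\le R_0$, which is true for $t'=T_0/2$ and small $\eps_0$. Then $\dist_0(v,K)\le C\eps$ on that interval. If $v$ is defined on all of it, there is $t''\in[t'+t_1,t'+t_1+1]$ with $\|(v-w)(t'')\|_a\le C_1\eps$. Consequently,
\[
\dist_a(v(t''),K)\le C_1\eps+\tfrac12\cdot2C_1\eps=2C_1\eps .
\]
Repeating the argument from $t''$ proves \eqref{orbit} for every $\eps$-trajectory.

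It follows that $K$ is a carrier: in Definition~\ref{def:car}, start the FOM solution at a point of $K$ nearest to $v(t-T_0/2)$ in $\|\cdot\|_0$. For a periodic orbit, Lemma~\ref{le:ana} over one period gives $d_j(K)\le Ce^{-cj}$, so that $\Gamma_\eps(K)\le C\ell^2$.
\end{proof}

Apart from the boundary conditions, the periodic case is the situation of the numerical studies in \cite{GJN}. Here the training interval may be much shorter than the period, and no stability of the reduced model is assumed. The set $K$ may also be a torus or carry chaotic dynamics.

\subsection{Data assimilation}\label{sec:da}

No approximation can follow a chaotic trajectory forever without further information. Suppose that coarse observations $I_Hu$ of a solution of \eqref{NS} with force $f_0$ are available, where
\[
\|\varphi-I_H\varphi\|_0\le H\|\nabla\varphi\|_0\qquad\forall\,\varphi\in H_0^1(\Omega)^d .
\]
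With $f=f_0+\beta I_Hu$, equation \eqref{fom} is the nudging method of \cite{AOT}, whose finite element error is bounded uniformly in time in \cite{GNT20}. If $f_0$ is steady and $u$ is bounded in $H^1$, then $u$ is analytic in time after the initial instant \cite{FT}, as Assumption~\ref{ass} requires.

\begin{corollary}\label{co:da}
Let $T=\infty$ and $\min\{2\beta,\nu/H^2\}\ge c_M+1$. Then \eqref{main1} and \eqref{main2} hold with $K=\{u_h(t):t\ge T_0\}$, and
\[
\sup_{t\ge T_0/2}\|v(t)-u_h(t)\|_0\le\sqrt2\,\eps .
\]
\end{corollary}

\begin{proof}
We argue as in \cite{AOT}. Let $v$ be an $\eps$-trajectory and $e=v-u_h$. Since
\[
\|e\|_0^2=\|I_He\|_0^2+\|e-I_He\|_0^2\le\|I_He\|_0^2+\frac{H^2}\nu\|e\|_a^2,
\]
we have $\|e\|_a^2+2\beta\|I_He\|_0^2\ge(c_M+1)\|e\|_0^2$. By \eqref{energy}, $\frac d{dt}\|e\|_0^2+\|e\|_0^2\le2\eps^2$. As $\|e(T_0/2)\|_0\le\eps$, it follows that $\|e\|_0^2\le2\eps^2$. Hence $K$ is a carrier with $w=u_h$ and $L=\sqrt2$.
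\end{proof}

No assumption on the dynamics is made here, and $K$ is the trajectory itself. Thus the ROM follows any flow that satisfies Assumption~\ref{ass} for all time, with a number of modes governed by the widths of a trajectory that is never computed.

\subsection{Arbitrary two-dimensional flows}

Without data and without any stability assumption, we obtain a bound for the backward error. Let
\[
K_\eps=\{u_h(t):T_0\le t\le3T_0/2\}\cup\{S(T_0)\tilde v(t)\},
\]
where $\tilde v$ runs through all $\eps$-trajectories and $t$ through their intervals of definition. The second set consists of the states that the flow can reach under a perturbation of size $\eps$ that has been switched off for a time $T_0$.

\begin{corollary}\label{co:2d}
Let $d=2$, $T=\infty$, $\beta=0$, and let $f$ be steady. Then \eqref{main1} and \eqref{main2} hold with $K=K_\eps$, and their right-hand sides are bounded independently of $V_h$. For all $t\ge T_0/2$, the output $v$ solves \eqref{fom} with a force perturbed by at most $\eps$ in $|\cdot|_{-1}$.
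\end{corollary}

\begin{proof}
Let $v$ be an $\eps$-trajectory on $[T_0/2,t]$. Testing its equation with $v$ gives $\frac d{dt}\|v\|_0^2+\|v\|_a^2\le C$. By Poincar\'e's inequality, $\|v\|_0\le C$ uniformly in time.

If $T_0\le t\le3T_0/2$, we take $w=u_h$ in Definition~\ref{def:car} and use \eqref{energy}. Otherwise, let $w$ be the FOM solution with $w(t-T_0)=v(t-T_0)$. Then $w(t)\in K_\eps$, and Lemma~\ref{le:2d} gives $\|w\|_a\le C$ on $[t-T_0/2,t]$. By \eqref{energy0} and \eqref{b2d},
\[
\frac d{dt}\|v-w\|_0^2\le C\|w\|_a^2\|v-w\|_0^2+2\eps^2 .
\]
Since $\int_{t-T_0}^t\|w\|_a^2\le C$, we get $\|(v-w)(t-T_0/2)\|_0\le C\eps$. So $K_\eps$ is a carrier, after enlarging $M$.

Finally, every element of $K_\eps$ is a value of a FOM solution $w$ at which $\|w\|_a+\|w_t\|_0\le C$, by Lemma~\ref{le:2d}. There $|Aw|_{-s}=|G(w)-w_t|_{-s}\le C$, so that $d_j(K_\eps)\le C\kappa_{j+1}^{-1/16}$. By \eqref{weyl} and \eqref{logsum}, the right-hand sides of \eqref{main1} and \eqref{main2} are bounded independently of $V_h$.
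\end{proof}

The last estimate of the widths is crude and serves only to show uniformity. The algorithms attain the rate of the actual widths of $K_\eps$, in the sense of Remark~\ref{re:opt}.

\section{Conclusions}\label{sec:con}

We have analyzed POD-ROMs for the Navier--Stokes equations outside the interval of their snapshots. A Galerkin ROM that is enriched by one Stokes solution whenever its residual becomes too large needs only finitely many enrichments, even on an infinite interval. Up to logarithmic terms, their number and the dimension of the ROM are governed by the Kolmogorov widths of the flow. The same bound limits the number of returns to the FOM in a method that alternates between the two models.

The results have limitations. Both models are continuous in time, and we have not treated time stepping or rounding errors, nor carried out numerical studies. The estimate \eqref{robust} and the factor of $\Gamma_\eps(K)$ in \eqref{main1} are robust, but $\eps_0$ and the constant in front of $\ell^d$ depend on the viscosity and may be large. On bounded intervals and for periodic orbits we use $O(\ell^d)$ modes, whereas the best space has dimension $O(\ell)$. We do not know whether this gap can be closed with steady solves alone. For chaotic flows without data and without exponential attraction, it remains open whether $K_\eps$ can be replaced by the union of the trajectory and the global attractor.

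\appendix
\section{Bounds for the nonlinear term and for two-dimensional flows}

\begin{proof}[Proof of Lemma~\ref{le:tri}]
We have the three representations
\[
b(u,v,w)=((u\cdot\nabla)v,w)+\tfrac12((\nabla\cdot u)v,w)=-b(u,w,v)
=\tfrac12((u\cdot\nabla)v,w)-\tfrac12((u\cdot\nabla)w,v).
\]
They contain no derivative of $w$, of $v$, and of $u$, respectively. We estimate that function in $L^3$, the differentiated factor in $L^2$, and the remaining factor in $L^6$. The inequalities $\|\varphi\|_{L^6}\le C\|\varphi\|_a$ and $\|\varphi\|_{L^3}\le\|\varphi\|_0^{1/2}\|\varphi\|_{L^6}^{1/2}$ give \eqref{tri1} and its permutations.

Write $u=\sum_{i\ge0}u_i$, where $u_i$ is the component of $u$ in the eigenspaces of $A_{U_1}$ with eigenvalues in $[4^i\kappa_*,4^{i+1}\kappa_*)$. Then $\|u_i\|_a\le C2^i\|u_i\|_0$ and $\|u_i\|_0\le C2^{-si}|u|_{s,U_1}$. Decompose $v$ and $w$ in the same way, using $A_{U_2}$ and $A_{U_3}$. We apply \eqref{tri1} with the $L^2$ norm on the factor with the largest index. Since $\max\{i,j,k\}\ge(i+j+k)/3$,
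\begin{align*}
|b(u_i,v_j,w_k)|&\le C2^{i+j+k-\max\{i,j,k\}/2}\|u_i\|_0\|v_j\|_0\|w_k\|_0\\
&\le C2^{(5/6-s)(i+j+k)}|u|_{s,U_1}|v|_{s,U_2}|w|_{s,U_3}.
\end{align*}
As $s>5/6$, summation proves \eqref{tri2}.
\end{proof}

For $d=2$, Ladyzhenskaya's inequality $\|\varphi\|_{L^4}^2\le C\|\varphi\|_0\|\varphi\|_a$ and Young's inequality give
\begin{equation}\label{b2d}
\begin{aligned}
|b(e,w,e)|&\le C\|e\|_0\|e\|_a\|w\|_a+C\|e\|_a^{3/2}\|e\|_0^{1/2}\|w\|_0^{1/2}\|w\|_a^{1/2}\\
&\le\tfrac14\|e\|_a^2+C(1+\|w\|_0^2)\|w\|_a^2\|e\|_0^2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{le:2d}
Let $d=2$, $\beta=0$, and let $f$ be steady. Let $w$ be a FOM solution with $\|w(0)\|_0\le M_0$. Then $\|w(t)\|_0^2+\int_t^{t+T_0}\|w\|_a^2\le C$ for $t\ge0$, and $\|w(t)\|_a+\|w_t(t)\|_0\le C$ for $t\ge T_0/2$.
\end{lemma}

\begin{proof}
The first bound follows from $\frac d{dt}\|w\|_0^2+\|w\|_a^2\le|\Pi f|_{-1}^2$ and Poincar\'e's inequality. By translation in time, it suffices to prove the second one on $[T_0/2,T_0]$. There is $t_0\in[0,T_0/4]$ with $\|w(t_0)\|_a\le C$. Lemma~\ref{le:ana} gives $\|w_t(t_1)\|_0\le C$ at $t_1=t_0+\sigma<T_0/2$. Differentiating \eqref{fom} in time, testing with $w_t$, and using \eqref{b2d}, we obtain
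\[
\frac d{dt}\|w_t\|_0^2\le C\|w\|_a^2\|w_t\|_0^2 .
\]
By Gronwall's lemma, $\|w_t\|_0\le C$ on $[t_1,T_0]$. Finally, $\|w\|_a^2=(f-w_t,w)\le C$ there.
\end{proof}

\end{document}
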